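\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}
\newtheorem{Question}[Teo]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\tl}{\widetilde{\lambda}}
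\newcommand{\oS}{\overline S}
\newcommand{\oD}{\overline D}
\newcommand{\oC}{\overline C}
\newcommand{\oM}{\overline M}
\newcommand{\oL}{\overline L}
\newcommand{\oU}{\overline U}
\newcommand{\ow}{\overline\omega}
\newcommand{\et}{\text{\'et}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\BdR}{\mathrm{B}_{\mathrm{dR}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\InjDim}{\operatorname{inj.dim}}

\begin{document}

\title[Lyubeznik numbers of projective schemes]{Lyubeznik numbers in mixed characteristic\\ of projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
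\maketitle

\begin{abstract}
We prove that the Lyubeznik numbers in mixed characteristic of the cone over any projective scheme over an unramified discrete valuation ring are independent of the projective embedding, although the Lyubeznik numbers of the cone over its generic fiber need not be. The proof gives an intrinsic formula, and relies on $p$-adic Hodge theory. For Cohen-Macaulay schemes that are flat over the base or defined over its residue field, we compute the whole table from $p$-adic \'etale cohomology. In the latter case, the table equals the equal-characteristic one exactly when this cohomology is torsion-free. The two tables therefore differ for isolated singularities in every prime characteristic.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $(R,m,K)$ be a local ring whose residue field has characteristic $p>0$. Write $\widehat R=S/I$, where $S$ is an $n$-dimensional unramified regular local ring of mixed characteristic. N\'u\~nez-Betancourt and Witt proved that the Bass numbers
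\[
\tl_{i,j}(R)=\dim_K\Ext^i_S(K,H^{n-j}_I(S))
\]
do not depend on the presentation \cite[Proposition 3.4]{NW}. These are the \emph{Lyubeznik numbers in mixed characteristic}. They are modeled on Lyubeznik's invariants $\lambda_{i,j}(R)$, which are defined by the same formula with $S$ containing a field \cite{Lyu93}. When $R$ has characteristic $p$, both families are defined. They agree if $R$ is Cohen-Macaulay or has dimension at most two, but differ for a Stanley-Reisner ring of characteristic two \cite[Corollary 5.4, Theorem 6.10]{NW}.

Hern\'andez, N\'u\~nez-Betancourt, P\'erez, and Witt later showed that the two families agree on almost all reductions of a finitely generated $\ZZ$-algebra, and asked for which rings they agree \cite{HNPW19}. The highest number and $\tl_{0,1}$ have been related to connectedness \cite{HNPW18,Zha21}. The restriction to unramified $S$ is necessary, since Ma found infinite Bass numbers over ramified rings \cite{Ma26a}.

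For the local ring at the vertex of the cone over a projective scheme $X$, one can hope for more than independence of the presentation. Lyubeznik asked whether the $\lambda_{i,j}$ depend only on $X$, and not on the coordinate ring. Zhang proved that this is so over a field of characteristic $p$ \cite{Zha11}. In characteristic zero it holds for smooth $X$ \cite{GS,Swi}, but Reichelt, Saito, and Walther showed that it fails in general \cite{RSW}, and Wang gave irreducible counterexamples \cite{Wang}. To our knowledge, the question for the $\tl_{i,j}$ has been open, even for $X$ over a field of characteristic $p$.

\subsection{Aim and Main Results}

Our aim is to strengthen the invariance theorem of \cite{NW} for cones, by showing that the coordinate ring is also irrelevant.

\begin{Main}[\ref{Formula}, \ref{Independence}]\label{A}
Let $V$ be a discrete valuation ring of characteristic zero with maximal ideal $pV$, and let $X$ be a nonempty projective $V$-scheme. Write $X=\Proj(V[x_0,\ldots,x_N]/I)$, and let $R$ be the localization of $V[x_0,\ldots,x_N]/I$ at $(p,x_0,\ldots,x_N)$. Then $\tl_{i,j}(R)$ depends only on $X$, $i$, and $j$.
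\end{Main}

We do not assume that $X$ is flat, reduced, or equidimensional. In particular, every projective scheme over a field of characteristic $p$ is covered. The theorem applies even when the generic fiber of $X$ is a counterexample in characteristic zero (see Remark \ref{Generic}).

The proof expresses $\tl_{i,j}(R)$ through complexes attached to $X$ itself, and so gives, for cones, a geometric interpretation as requested in \cite[Question 7.4]{NW}. To state an explicit case, suppose that $V$ is complete, with algebraically closed residue field $K$ and fraction field $L$. Let $\Sigma^e$ be the kernel of the specialization map $H^e_\et(X_K,\ZZ_p)\to H^e_\et(X_{\oL},\QQ_p)$, and set
\[
b_e=\dim_{\FF_p}H^e_\et(X_K,\FF_p),\qquad \nu_e=\dim_{\FF_p}\Sigma^e/p\Sigma^e.
\]

\begin{Main}[\ref{Table}, \ref{Agree}]\label{B}
Suppose that $X$ is connected and Cohen-Macaulay of dimension $d-1\geq2$, and is either flat over $V$ or a $K$-scheme. Then
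\begin{align*}
\tl_{0,j}(R)&=\nu_{j-1}\quad(2\leq j<d), & \tl_{2,d}(R)&=\nu_{d-2},\\
\tl_{1,j}(R)&=b_{j-2}-\nu_{j-2}\quad(3\leq j<d), & \tl_{i,d}(R)&=b_{d-i}\quad(3\leq i\leq d),
\end{align*}
and all other $\tl_{i,j}(R)$ vanish. If $X$ is a $K$-scheme, then $\tl_{i,j}(R)=\lambda_{i,j}(R)$ for all $i,j$ if and only if $H^*_\et(X,\ZZ_p)$ is torsion-free.
\end{Main}

The ring $R$ need not be Cohen-Macaulay here. Theorem \ref{B} gives, in every prime characteristic, normal isolated singularities for which $\lambda_{0,3}$ and $\tl_{0,3}$ are both nonzero and arbitrarily far apart. This answers \cite[Question 7.2]{NW}.

We also include two more elementary results that hold for all local rings. The first extends the bound on injective dimension in \cite[Theorem 4.10]{NW} from $j=\dim R$ to every $j$.

\begin{Main}[\ref{Triangular}, \ref{Criterion}]\label{C}
Let $R=S/I$, where $S$ is an $n$-dimensional unramified regular local ring of mixed characteristic $p$. Then $\InjDim_S H^{n-j}_I(S)\leq j$ for all $j\geq 0$, so $\tl_{i,j}(R)=0$ for $i>j$. If $p\in I$, the two families of Lyubeznik numbers agree for every localization of $R$ at a prime if and only if $p$ acts surjectively on every $H^q_I(S)$.
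\end{Main}

The closest earlier works are \cite{Zha11} and \cite{BB05}. From Zhang we take the idea of keeping only the Frobenius-stable part in degree zero. From Blickle and Bondu we take the idea of computing Lyubeznik numbers with an exact functor related to \'etale cohomology; their formula for the $\lambda_{i,j}$ is the equal-characteristic counterpart of Theorem \ref{B}. As in \cite{BBLSZ}, we use that the local cohomology classes modulo $p$ that lift to characteristic zero form a $D$-submodule. The new problem is to identify this submodule intrinsically. We do so with Beilinson's form of the de Rham comparison theorem \cite{Bei}.

\subsection{Outline}

Section \ref{SecPre} recalls facts on $D$-modules and residual complexes, and introduces the exact functor that we use. In Section \ref{SecDef}, we define the intrinsic complexes. Section \ref{SecHodge} contains the input from $p$-adic Hodge theory, and Section \ref{SecInd} the proof of Theorem \ref{A}. In Section \ref{SecTable}, we prove Theorem \ref{B} and give examples. Theorem \ref{C} is proved in Section \ref{SecLocal}, which is independent of the others.

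\section{Preliminaries}\label{SecPre}

Until Section \ref{SecLocal}, unless stated otherwise, $K$ is an algebraically closed field of characteristic $p$, $V=W(K)$, and $L=V[1/p]$. We fix $N\geq 1$ and set
\[
S=V[x_0,\ldots,x_N],\qquad \oS=S/pS,\qquad P=\Proj S.
\]
Let $\omega=S\,dx_0\cdots dx_N$, with its generator in degree $N+1$, so that $\omega=\bigoplus_tH^0(P,\omega_P(t))$. Let $\ow=\omega/p\omega$. We write $M[p]$ for the kernel of $p$ on $M$, and $(-)^\vee$ for the dual of a vector space. Complexes with lower indices are homological, with differential $\partial$. Cohomology with constant coefficients is \'etale cohomology.

\subsection{$D$-modules}

The ring $D$ of $V$-linear differential operators on $S$ is free over $S$ on the divided power derivatives $\delta_b$, for $b\in\ZZ_{\geq0}^{N+1}$. Let $D^+=\bigoplus_{b\neq0}S\delta_b$, so that $D/D^+=S$. The rule $(f\,dx)\delta_b=(-1)^{|b|}\delta_b(f)\,dx$ makes $\omega$ a right $D$-module. Hence the modules $H^q_I(\omega)$ and $H^q_I(\ow)$ are right $D$-modules, and the reduction map between them is $D$-linear. Moreover,
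\[
\oD:=D/pD=\bigcup_r D_r,\qquad D_r=\End_{\oS^{p^r}}(\oS).
\]

Let $F$ denote the Frobenius map. A \emph{unit Cartier module} is an $\oS$-module $M$ with an additive map $\kappa\colon M\to M$ such that $\kappa(s^pm)=s\kappa(m)$, and such that
\[
M\to\Hom_{\oS}(F_*\oS,M),\qquad m\mapsto(s\mapsto\kappa(sm)),
\]
is bijective (cf.\ \cite{BB11}). Such modules are closed under kernels, cokernels, and localization. Each is a right $\oD$-module, by the rule
\[
\kappa^r(s\cdot m\delta)=\kappa^r(\delta(s)m)\qquad(s\in\oS,\ \delta\in D_r).
\]
For $\ow$ with the Cartier operator, this is the structure described above. Any other unit structure on $\ow$ differs from the Cartier operator by a unit of $\oS$, that is, by a constant, and so gives the same $\oD$-action.

\subsection{A key functor}

For a right $\oD$-module $M$, let
\[
h(M)=M\otimes_{\oD}\oS=M/MD^+.
\]
This is the $D$-module direct image to a point (cf.\ \cite{Haa}). We write $\check C(x;-)$ for the \v Cech complex on $x_0,\ldots,x_N$ that computes $H^i_{(x)}(-)$.

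\begin{Lemma}\label{Key}
\begin{itemize}
\item[\rm(i)] The functor $h$ is exact.
\item[\rm(ii)] If $M$ is a unit Cartier module, then $M\to h(M)$ is the map from the first term of $M\xrightarrow{\kappa}M\xrightarrow{\kappa}\cdots$ to its direct limit. Suppose also that $M$ is graded and $\kappa(M_t)\subseteq M_{t/p}$, where $M_{t/p}=0$ if $p\nmid t$. Then this map kills $M_t$ for $t\neq0$, and $h(M)=\varinjlim(M_0,\kappa)$.
\item[\rm(iii)] If $Q$ is a bounded complex of right $\oD$-modules, then
\[
\dim_K\Ext^i_{\oS}(K,Q)=\dim_KH^i\big(h(\check C(x;Q))\big).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
We have $h(M)=\varinjlim_r M\otimes_{D_r}\oS$. Since $\oS$ is free over $\oS^{p^r}$, the ring $D_r$ is a matrix ring and $\oS$ is a projective $D_r$-module. This gives (i).

If $M$ is unit, then $M\cong\Hom_{\oS}(F^r_*\oS,M)$. By Morita equivalence, $m\otimes s\mapsto\kappa^r(sm)$ is an isomorphism $M\otimes_{D_r}\oS\to M$. The transition maps become $\kappa$. In the graded case, a power of $\kappa$ kills $M_t$ for each $t\neq0$, and (ii) follows.

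For (iii), let $M$ be an $(x)$-power torsion right $\oD$-module. The module $E=\oD/(x)\oD$ is the injective hull of $K$, and $h(E)=K$. The natural $\oD$-linear map $\Hom_{\oS}(K,M)\otimes_KE\to M$ is bijective on socles and has injective source, so it is an isomorphism. Thus $M$ is injective over $\oS$, and its socle has the same dimension as $h(M)$. Applying this to the modules $H^i_{(x)}(Q)$ gives $\Ext^i_{\oS}(K,Q)=\Hom_{\oS}(K,H^i_{(x)}(Q))$, and (iii) follows from (i).
\end{proof}

\subsection{Residual complexes}

Let $\cE^V$ be the complex $L\to L/V$, in degrees $1$ and $0$. It determines a residual complex $\cE^Y$ on every separated $V$-scheme $Y$ of finite type. We use the following facts \cite[Chapters VI and VII]{Har66}, \cite[Chapter 3]{Con}.

\begin{itemize}
\item[(E1)] The sheaf $\cE^Y_e$ is the direct sum of the skyscraper sheaves given by the injective hulls of the residue fields at the points of dimension $e$. Here, dimension is that of the closure in a compactification of $Y$. The formation of $\cE^Y$ commutes with restriction to open sets. The complex $\cE^P$ is a resolution of $\omega_P$, placed in degree $N+1$.
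\item[(E2)] A proper map $g\colon Y'\to Y$ has a trace $\Tr_g\colon g_*\cE^{Y'}\to\cE^Y$. It is a map of complexes, compatible with composition. If $g$ is finite, the trace identifies $g_*\cE^{Y'}$ with $\mathcal Hom(g_*\cO_{Y'},\cE^Y)$. In particular, $\cE^Y[p]=\cE^{Y_K}$.
\item[(E3)] If $Y$ is proper, the trace $\Tr\colon\Gamma(Y,\cE^Y)\to\cE^V$ induces Grothendieck duality. For a proper $K$-scheme, this gives $H_e(\Gamma(Y,\cE^Y))=H^e(Y,\cO_Y)^\vee$, where $K$ is identified with $p^{-1}V/V$.
\end{itemize}

If $Y$ is a $K$-scheme, its Frobenius map is finite and lies over an automorphism of $K$. Its trace is a map of complexes $\kappa\colon\cE^Y\to\cE^Y$ with $\kappa(f^p\xi)=f\kappa(\xi)$. By (E2), $\kappa$ commutes with all other traces. On $\Spec K$ it is the $p$-th root map.

\section{Definition and properties of the intrinsic complexes}\label{SecDef}

Let $X$ be a nonempty projective $V$-scheme. Define a complex of Zariski sheaves on $X$ by
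\[
\cG=\varinjlim\big(\cE^{X_K}\xrightarrow{\kappa}\cE^{X_K}\xrightarrow{\kappa}\cdots\big).
\]
We give it the $K$-structure for which the map from the first term is linear. Its terms are flasque, because $X$ is Noetherian.

If a $K$-scheme $Y$ is a nilpotent thickening of $X_K$, then a power of $\kappa$ maps $\cE^Y$ into $\cE^{X_K}$. Hence $\varinjlim(\cE^Y,\kappa)=\cG$. Consequently, for each nilpotent thickening $U'$ of an open set $U\subseteq X$, there is a canonical map
\[
\pi\colon\cE^{U'}[p]\to\cG|_U.
\]
These maps commute with the traces of morphisms of thickenings that are the identity on $U$.

\begin{Lemma}\label{Homology}
There is an isomorphism $H_e(\Gamma(X,\cG))\cong H^e(X_K,K)^\vee$. For every nilpotent thickening $Y$ of $X_K$ over $K$, it identifies the map induced by $\pi$ on $H_e(\Gamma(Y,\cE^Y))$ with the transpose of $H^e(X_K,K)\to H^e(Y,\cO_Y)$.
\end{Lemma}

\begin{proof}
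The space $H^e(Y,\cO_Y)$ is the direct sum of a subspace on which $F$ is bijective and one on which it is nilpotent. By the Artin-Schreier sequence, the first is $H^e(X_K,\FF_p)\otimes K=H^e(X_K,K)$. Under (E3), $\kappa$ is the transpose of $F$, so the direct limit is the dual of the first summand.
\end{proof}

Now embed $X$ in $P$, and let $X_t$ be the subscheme defined by the $t$-th power of its ideal sheaf. The sections of $\cE^P$ supported on $X$ form the complex $\underline\Gamma_X\cE^P=\bigcup_t\cE^{X_t}$. Since $\kappa$ is surjective on each summand of $\cE^{P_K}$, the map $\pi\colon(\underline\Gamma_X\cE^P)[p]\to\cG$ is surjective. Set
\[
\cA_e=\big(\partial\,\underline\Gamma_X\cE^P_{e+1}\big)[p],\qquad \cB_e=\pi(\cA_e)\subseteq\cG_e.
\]
Then $\cB_e$ lies between the boundaries and the cycles of $\cG$.

\begin{Lemma}\label{LocalB}
\begin{itemize}
\item[\rm(i)] If $W\subseteq P$ is an affine open set, then $\cA_e(W)\to\cB_e(W)$ is surjective and $H^i(W,\cB_e)=0$ for $i>0$.
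\item[\rm(ii)] The subsheaf $\cB_e\subseteq\cG_e$ is independent of the embedding.
\end{itemize}
\end{Lemma}

\begin{proof}
The sheaf $\cA_e$ is quasi-coherent, and $\cB_e=\varinjlim_r\kappa^r(\cA_e)$. Each $\kappa^r(\cA_e)$ is the image of the linear map $F^r_*\cA_e\to\cE_e^{P_K}$, and is therefore quasi-coherent. Cohomology commutes with direct limits on $W$, so (i) holds.

For (ii), let $X\subseteq P'$ be a second embedding, giving $\cB'_e$. Let $U=X\cap W$, with $W$ as above. By (i), a section of $\cB_e$ over $U$ has the form $\pi(\partial\xi)$, where $p\,\partial\xi=0$ and $\xi\in\Gamma(U',\cE^{U'}_{e+1})$ for some $U'=X_t\cap W$. Since $U'$ is affine and $P'$ is smooth over $V$, the map $U\to P'$ extends to $U'$. The extension factors through a map $g\colon U'\to U''$, where $U''$ is an infinitesimal neighborhood of $U$ in $P'$. The map $g$ is the identity on $U$, so it is finite. Then $p\,\partial\Tr_g\xi=0$ and $\pi(\partial\Tr_g\xi)=\pi(\partial\xi)$. Hence $\cB_e\subseteq\cB'_e$, and equality holds by symmetry.
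\end{proof}

We need a global counterpart of $\cB_e$. Recall that $H^e(X_K,\ZZ_p)=H^e(X,\ZZ_p)$, by proper base change, and that
\[
\Sigma^e=\Ker\big(H^e(X,\ZZ_p)\to H^e(X_{\oL},\QQ_p)\big).
\]

\begin{Def}\label{Complexes}
Let $G$ be the complex $\Gamma(X,\cG)$, augmented by the trace to $G_{-1}=K$. For $e\geq0$, let $B_e\subseteq G_e$ consist of the cycles of $G$ whose class in $H^e(X_K,K)^\vee$ vanishes on the image of $\Sigma^e$. Set $B_{-1}=K$, and $B_e=0$ for $e<-1$. Define complexes in cohomological degrees $0$ and $1$ by
\[
Q_e=\big[G_e/B_e\xrightarrow{\partial}B_{e-1}\big],\qquad
\cQ_e=\big[\cG_e/\cB_e\xrightarrow{\partial}\cB_{e-1}\big].
\]
\end{Def}

By Lemma \ref{LocalB}, both complexes depend only on $X$. Proposition \ref{GlobalB} will show that $B_e\subseteq\Gamma(X,\cB_e)$ for $e\geq0$, so that there is a natural map $Q_e\to\Gamma(X,\cQ_e)$.

\section{Classes that vanish on the generic fiber}\label{SecHodge}

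For a projective $V$-scheme $Y$, let $T(Y)$ be the derived $p$-completion of $R\Gamma(Y,V)$. By proper base change, $T(Y)=R\Gamma(Y_K,\ZZ_p)\otimes_{\ZZ_p}V$. This is a perfect complex, and it is unchanged by nilpotent thickenings. A complex of $V$-modules with finitely generated cohomology modules is derived $p$-complete. Thus $V\to\cO_Y$ induces a map $c_Y\colon T(Y)\to R\Gamma(Y,\cO_Y)$.

We recall Beilinson's theorem \cite[(0.3), (0.4), Sections 2 and 3]{Bei}. A \emph{semistable pair} $(U,\oU)$ is a smooth $\oL$-variety $U$ with a semistable compactification $\oU$ over the ring of integers of $\oL$. By de Jong's theorem, these pairs form a base for the $h$-topology on $\oL$-varieties. Let $\cD_m$ be the $h$-sheafification of the logarithmic derived de Rham cohomology
\[
(U,\oU)\mapsto R\Gamma\big(\oU,L\Omega_{(U,\oU)/V}/\Fil^m\big).
\]
For every $\oL$-variety $Z$, the following hold.
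\begin{itemize}
\item[(B1)] $\varprojlim_m\big(H^e(Z_h,\cD_m)\otimes\QQ\big)$ is the de Rham cohomology $H^e_\dR(Z)$, defined by descent from smooth varieties.
\item[(B2)] After derived $p$-completion and inverting $p$, the complex $R\Gamma(Z_h,\cD_m)$ has cohomology $H^e(Z,\QQ_p)\otimes\BdR^+/\Fil^m$. Under this identification, the inclusion of constants $V\to\cD_m$ induces the map given by $V\to\BdR^+$.
\item[(B3)] The resulting map $\rho\colon H^e_\dR(Z)\to H^e(Z,\QQ_p)\otimes\BdR^+$ becomes an isomorphism after extending scalars to $\BdR$. In particular, it is injective.
\end{itemize}

\begin{Prop}\label{Hodge}
For every projective $V$-scheme $Y$, the maps
\[
c_Y\colon H^e(T(Y))\otimes L\to H^e(Y,\cO_Y)\otimes L,\qquad
\mathrm{sp}\colon H^e(T(Y))\otimes L\to H^e(Y_{\oL},\QQ_p)\otimes_{\QQ_p}L
\]
have the same kernel.
\end{Prop}

\begin{proof}
Let $Z=(Y_{\oL})_{\mathrm{red}}$. The graded pieces of the derived de Rham complex $L\Omega_{Y/V}/\Fil^m$ are bounded above and have coherent cohomology. Hence its Zariski and \'etale cohomology agree, and are finitely generated in each degree. The inclusion of constants therefore induces compatible maps
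\[
\gamma_m\colon T(Y)\to R\Gamma(Y,L\Omega_{Y/V}/\Fil^m),\qquad\text{with }\gamma_1=c_Y.
\]

The semistable pairs equipped with a $V$-morphism $\oU\to Y$ form a base for the $h$-topology over $Z$. Indeed, $Y$ is proper, so we may take closures of graphs and apply de Jong's theorem \cite[2.3]{Bei}. For such pairs, we have a functorial commutative square
\[
\begin{array}{ccc}
R\Gamma(Y,V)&\longrightarrow&R\Gamma(\oU,V)\\
\downarrow&&\downarrow\\
R\Gamma(Y,L\Omega_{Y/V}/\Fil^m)&\longrightarrow&R\Gamma(\oU,L\Omega_{(U,\oU)/V}/\Fil^m).
\end{array}
\]
We claim that the $h$-sheafification of the upper right corner is the constant sheaf $V$. We may assume that $\oU$ is integral. Its normalization $\oU^+$ in an algebraic closure of its function field has strictly Henselian local rings. So the \'etale cohomology of $V$ on $\oU^+$ equals its Zariski cohomology, which vanishes in positive degrees because $\oU^+$ is irreducible. Hence every class of positive degree on $\oU$ dies on a finite cover, and then on a semistable alteration. This proves the claim.

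Sheafifying the right column and taking cohomology over $Z$ gives a commutative square
\[
\begin{array}{ccc}
R\Gamma(Y,V)&\longrightarrow&R\Gamma(Z_h,V)\\
\downarrow&&\downarrow\\
R\Gamma(Y,L\Omega_{Y/V}/\Fil^m)&\longrightarrow&R\Gamma(Z_h,\cD_m),
\end{array}
\]
in which the top map is the usual pullback. Now complete at $p$ and invert $p$. For $\alpha\in H^e(T(Y))\otimes L$, (B2) shows that
\begin{equation}\label{Compatible}
\gamma_m(\alpha)\ \text{ maps to }\ \mathrm{sp}(\alpha)\ \text{ in }\ H^e(Z,\QQ_p)\otimes\BdR^+/\Fil^m.
\end{equation}
Since $L\to\BdR^+/\Fil^1$ is injective, the case $m=1$ shows that $c_Y(\alpha)=0$ implies $\mathrm{sp}(\alpha)=0$.

For the converse, the $\gamma_m(\alpha)$ define an element $\gamma(\alpha)$ of $\varprojlim_mH^e(Y_L,L\Omega_{Y_L/L}/\Fil^m)$. The spaces in this system are finite-dimensional, so the limit is the Hodge-completed derived de Rham cohomology of $Y_L$. By the main theorem of \cite{Bha}, this is Hartshorne's algebraic de Rham cohomology. The latter is compatible with field extensions and satisfies descent for proper hypercoverings, by its comparison with singular cohomology \cite{Har75}. The pullback map from this limit to $H^e_\dR(Z)$ is therefore injective. By \eqref{Compatible}, $\rho$ sends the image of $\gamma(\alpha)$ to $\mathrm{sp}(\alpha)$. If $\mathrm{sp}(\alpha)=0$, then (B3) gives $\gamma(\alpha)=0$. In particular, $c_Y(\alpha)=\gamma_1(\alpha)=0$.
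\end{proof}

The consequence that we need is that the kernel of $c_{X_t}$ on $H^e(T(X))\otimes L$ is $\Sigma^e\otimes L$, for every $t$ and every embedding of $X$.

\section{Independence of the embedding}\label{SecInd}

Fix a homogeneous ideal $I\subseteq S$ with $X=\Proj(S/I)$, and let $R=(S/I)_{(p,x)}$. Then
\[
\tl_{i,j}(R)=\dim_K\Ext^i_S\big(K,H^{N+2-j}_I(\omega)\big).
\]

We first construct a graded resolution of $\omega$. Set
\[
\mathbf E_e=\bigoplus_{t\in\ZZ}\Big(\Gamma(P,\cE^P_e(t))\oplus\Hom_V(S_{-t},\cE^V_{e+1})\Big),
\]
with differential $\partial(\xi,\psi)=\big(\partial\xi,\ s\mapsto\Tr(s\xi)-\partial\psi(s)\big)$. Up to a shift, this is the mapping cone of the trace pairing. By (E1) and Serre duality on $P$, its only homology is $\omega$, in degree $N+1$. Let
\[
C=\Gamma_I(\mathbf E),\qquad \oC=C[p],\qquad A_e=(\partial C_{e+1})[p]\subseteq\oC_e.
\]
For a nonempty subset $\sigma\subseteq\{0,\ldots,N\}$, let $x_\sigma=\prod_{i\in\sigma}x_i$, and let $W_\sigma\subseteq P$ be the open set where $x_\sigma\neq0$.

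\begin{Lemma}\label{Resolution}
\begin{itemize}
\item[\rm(i)] The terms of $C$ are $p$-divisible. We have $H_e(C)=H^{N+1-e}_I(\omega)$ and $H_e(\oC)=H^{N-e}_I(\ow)$.
\item[\rm(ii)] $\oC$ is a complex of graded unit Cartier modules. We have $h(\oC)=G$ and $h(\oC_{x_\sigma})=\cG(W_\sigma)$.
\item[\rm(iii)] $A_e$ is a graded $\oD$-submodule of $\oC_e$ lying between the boundaries and the cycles. Its image in $H_e(\oC)$ is the image of $H^{N-e}_I(\omega)\to H^{N-e}_I(\ow)$.
\end{itemize}
\end{Lemma}

\begin{proof}
By (E1), $\mathbf E$ is a direct sum of $p$-divisible modules $J_\fq$, indexed by the homogeneous primes $\fq$ of $S$. The second summands correspond to $\fq=(x)$ and $\fq=(p,x)$. Each $J_\fq$ is $\fq$-power torsion, and homogeneous elements outside $\fq$ act bijectively on it. Hence $J_\fq$ and $J_\fq[p]$ are $\Gamma_I$-acyclic, and $C$ is the sum of the $J_\fq$ with $\fq\supseteq I$. By divisibility, $\mathbf E[p]$ is a resolution of $\ow$, placed in degree $N$. This proves (i).

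On the first summand of $\mathbf E[p]$, define $\kappa$ by the maps $\cE^{P_K}(pt)\to\cE^{P_K}(t)$ given by the projection formula, and by zero in degrees prime to $p$. On the second summand, which is the graded $K$-dual of $\oS$, set $(\kappa\psi)(s)=\psi(s^p)^{1/p}$. By (E2), $\kappa$ commutes with $\partial$.

The second summand is unit by adjunction. If $x_i\notin\fq$, then $J_\fq[p]$ is the module of Laurent polynomials in $x_i$ over a summand of $\cE^{P_K}$, with $\kappa(\xi x_i^{pt})=\kappa(\xi)x_i^t$. It is unit by (E2) applied to $F$. The degree zero part of $\oC$ is $\Gamma_X(P,\cE^P)[p]$, augmented by the trace to $K$. That of $\oC_{x_\sigma}$ is $\Gamma_X(W_\sigma,\cE^P)[p]$. Thus (ii) follows from Lemma \ref{Key}(ii).

The operator $\kappa$ induces a unit structure on $\ow$, and hence its usual $\oD$-structure. So $\mathbf E[p]$ is a $\oD$-linear acyclic resolution, and the isomorphism $H_e(\oC)=H^{N-e}_I(\ow)$ is $\oD$-linear. By definition, $A_e$ consists of the cycles of $\oC$ whose class dies in $H_e(C)$. These classes form the image of the connecting map of
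\[
0\to\oC\to C\xrightarrow{p}C\to0.
\]
Up to sign, this is the reduction map $H^{N-e}_I(\omega)\to H^{N-e}_I(\ow)$, which is $D$-linear. This proves (iii).
\end{proof}

\begin{Prop}\label{GlobalB}
For every $e$, the image of $A_e$ in $h(\oC_e)=G_e$ is $B_e$.
\end{Prop}

\begin{proof}
Only the degree zero part of $A_e$ contributes. Both subspaces lie between the boundaries and the cycles of $G$, so it suffices to compare their images in $H_e(G)$. This group vanishes for $e<0$.

Suppose that $e=0$. The degree zero part of $A_0$ consists of the elements $\partial\xi$, where $\xi\in\Gamma_X(P,\cE^P_1)$ satisfies $p\,\partial\xi=0$ and $\Tr\xi=0$. Let $X^1,\ldots,X^r$ be the connected components of $X$. Their special fibers are the connected components of $X_K$. If we write $\xi=\sum_a\xi_a$ accordingly, then the class of $\partial\xi$ in $H^0(X_K,K)^\vee=(p^{-1}V/V)^r$ is $(\Tr\xi_a\bmod V)_a$.

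If $X^a_L$ is empty, then $\xi_a$ is $p$-power torsion, and $\Tr\xi_a=0$. Otherwise, $X^a$ contains a nonempty closed subscheme $\Spec V'$ that is finite and flat over $V$. The elements $\xi_a\in\Hom_V(V',p^{-1}V)$ then satisfy $p\,\partial\xi_a=0$, and their traces $\xi_a(1)$ fill out $p^{-1}V$. So we obtain exactly the vectors with sum zero that vanish at every $a$ with $X^a_L=\emptyset$. The characteristic functions of these components span $\Sigma^0$, which settles this case.

Now let $e\geq1$, and set $q=N-e$ and $M=H^q_I(\omega)$. Since $q<N$, we have $M_t=H^q_X(P,\omega_P(t))$, and similarly modulo $p$. By Lemma \ref{Resolution}(iii), we must determine the image of $M_0$ in $H_e(G)=H^e(X_K,K)^\vee$. We lift this map to characteristic zero.

Let $\iota\colon X\to P$ be the embedding. For an \'etale sheaf of $V$-modules $\cM$ on $P$, we have $R\Gamma_X(P,\cM)=R\Hom(\iota_*V,\cM)$. Also, $R\Gamma(X,V)=R\Hom(V,\iota_*V)$. Composition gives a pairing
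\begin{equation}\label{Pairing}
R\Gamma(X,V)\otimes^{\mathbf L}_VR\Gamma_X(P,\cM)\to R\Gamma(P,\cM),
\end{equation}
which is natural for all $V$-linear maps of sheaves. Let $T=T(X)$ and $T^*=R\Hom_V(T,V)$. Since $R\Gamma(P,\omega_P)=V[-N]$ is $p$-complete, the pairing for $\cM=\omega_P$ gives a map
\[
\phi\colon R\Gamma_X(P,\omega_P)\to T^*[-N].
\]
It has the following properties, where identifications are made up to sign.

\begin{itemize}
\item[(a)] The restriction of $\phi$ to $R\Hom_{\cO_P}(\cO_{X_t},\omega_P)$ is the transpose of $c_{X_t}$, under Serre duality. Indeed, the Serre pairing is also given by composition, and the map from $R\Hom_{\cO_P}(\cO_{X_t},\omega_P)$ to $R\Gamma_X(P,\omega_P)$ is restriction along $\iota_*V\to\cO_{X_t}$.

\item[(b)] For every $a\geq 0$, the reduction $\overline\phi\colon H^{N-a}_X(P,\omega_P/p)\to H^a(X_K,K)^\vee$ is the map induced by $\pi$, and is surjective. This follows from the argument for (a) over $K$, together with Lemma \ref{Homology}. For $a=e$, it is thus the degree zero part of $H^q_I(\ow)\to h(H^q_I(\ow))$.

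\item[(c)] $\phi$ kills the degree zero part of $MD^+$. To see this, let $\delta\in D^+$ be homogeneous of degree $-t$. It defines a differential operator $\omega_P(t)\to\omega_P$, and so a $V$-linear map of \'etale sheaves. By the naturality of \eqref{Pairing}, it suffices to show that $\delta\colon R\Gamma(P,\omega_P(t))\to V[-N]$ is zero. The source has free cohomology, so we may check this on $H^N$. There it holds because, for $b\neq0$, the coefficient of $(x_0\cdots x_N)^{-1}$ in $\delta_b(f)$ vanishes for every Laurent polynomial $f$.
\end{itemize}

Let $J=\phi(M_0)\subseteq H^{-e}(T^*)$. We claim that $H^{-e}(T^*)/J$ is torsion-free. First, an element of $H^{-e}(T^*)[p]$ comes from $H^{-e-1}(T^*/p)$ under the connecting map. By (b), it then comes from $H^{q-1}_X(P,\omega_P/p)$, whose own connecting map lands in $M_0$. Thus $H^{-e}(T^*)[p]\subseteq J$.

Next, suppose that $p\eta=\phi(m)$, with $m\in M_0$. By (b), $m$ maps to zero in $h(H^q_I(\ow))$. Now $M/pM$ is a $\oD$-submodule of $H^q_I(\ow)$, and $h$ is exact. So $m$ already vanishes in
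\[
h(M/pM)=M/(pM+MD^+).
\]
By (c), $\phi(m)=p\,\phi(m')$ for some $m'\in M_0$. Then $\eta-\phi(m')$ is killed by $p$, so $\eta\in J$. This proves the claim.

We have $M_0=\varinjlim_t\Ext^q(\cO_{X_t},\omega_P)$. By (a) and Proposition \ref{Hodge}, $J\otimes L$ is the annihilator of $\Sigma^e\otimes L$ in $(H^e(T)\otimes L)^\vee$. Together with the claim, this determines $J$.

It remains to reduce modulo $p$. Decompose $T$ as a direct sum of shifts of $V$ and of complexes $V\xrightarrow{p^a}V$ with $a\geq1$. Since $H^e(X,\ZZ_p)/\Sigma^e$ is torsion-free, we may arrange that $\Sigma^e\otimes V$ is the sum of the torsion of $H^e(T)$ and of certain summands $V[-e]$. The space $H^e(T/p)$ has one basis vector for each summand of the following kinds:
\begin{itemize}
\item[(1)] a summand $V[-e]$ contained in $\Sigma^e\otimes V$;
\item[(2)] a two-term summand in degrees $e-1$ and $e$;
\item[(3)] any other summand $V[-e]$;
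\item[(4)] a two-term summand in degrees $e$ and $e+1$.
\end{itemize}
The image of $\Sigma^e\otimes V$ is spanned by the vectors of kinds (1) and (2). The module $J$ is the sum of the duals of the summands of kind (3) and of the torsion of $H^{-e}(T^*)$, which comes from those of kind (4). Hence the image of $J$ in $H^e(T/p)^\vee$ is the annihilator of the image of $\Sigma^e$, as required.
\end{proof}

\begin{Teo}\label{Formula}
For all $i,j\geq0$,
\[
\tl_{i,j}(R)=\dim_KH^{i-1}\Big(\Cone\big(Q_{j-1}\to R\Gamma(X,\cQ_{j-1})\big)\Big).
\]
\end{Teo}

\begin{proof}
Let $e=j-1$, so that $H^{N+2-j}_I(\omega)=H_e(C)$. In the exact sequence
\[
0\to H_e(C)\to C_e/\partial C_{e+1}\to\partial C_e\to0,
\]
the last two modules are $p$-divisible, and hence acyclic for $\Hom_S(\oS,-)$. Since $\partial C_{e+1}$ is $p$-divisible, we have $(C_e/\partial C_{e+1})[p]=\oC_e/A_e$. Therefore, $R\Hom_S(\oS,H_e(C))$ is represented by
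\[
Q'=\big[\oC_e/A_e\to A_{e-1}\big],
\]
which is a complex of right $\oD$-modules by Lemma \ref{Resolution}. By adjunction and Lemma \ref{Key}(iii),
\[
\tl_{i,j}(R)=\dim_K\Ext^i_{\oS}(K,Q')=\dim_KH^i\big(h(\check C(x;Q'))\big).
\]

We compute this complex using the exactness of $h$. By Proposition \ref{GlobalB}, $h(Q')=Q_e$. For nonempty $\sigma$, the space $h((A_e)_{x_\sigma})$ is the image in $\cG_e(W_\sigma)$ of the degree zero part of $(A_e)_{x_\sigma}$. That part is $\cA_e(W_\sigma)$, so the image is $\cB_e(W_\sigma)$ by Lemma \ref{LocalB}(i). The same lemma shows that $h(Q'_{x_\sigma})=\cQ_e(W_\sigma)$, and that the terms of $\cQ_e$ have no higher cohomology on $W_\sigma$.

Thus the terms indexed by nonempty $\sigma$ form a \v Cech complex computing $R\Gamma(X,\cQ_e)$. The whole complex $h(\check C(x;Q'))$ is the cone of $Q_e\to R\Gamma(X,\cQ_e)$, shifted by $-1$.
\end{proof}

\begin{Cor}\label{Independence}
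Theorem \ref{A} holds.
\end{Cor}

\begin{proof}
If $V=W(K)$ with $K$ algebraically closed, the right side of Theorem \ref{Formula} depends only on $X$. In general, let $K$ be an algebraic closure of the residue field of $V$. There is a local map $V\to W(K)$ \cite[Theorem 29.2]{Mat}. It is flat, and $p$ generates both maximal ideals. By flat base change, extending scalars along it preserves the Bass numbers of local cohomology at $(p,x)$, for each embedding. Finally, we may assume that $N\geq1$, by adding a variable to both the polynomial ring and $I$.
\end{proof}

\begin{Rem}\label{Standard}
Suppose that $p\in I$. Then $\lambda_{i,j}(R)$ is the $i$-th Bass number of $H_{j-1}(\oC)$ over $\oS$. The proof of Theorem \ref{Formula} applies with $\partial\oC_{e+1}$ in place of $A_e$. It shows that $\lambda_{i,j}(R)$ is given by the same formula, with $\partial\cG_{e+1}$ and $\partial G_{e+1}$ in place of $\cB_e$ and $B_e$. This recovers the theorem of \cite{Zha11}.
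\end{Rem}

\begin{Rem}\label{Generic}
Take a complex projective scheme from \cite{RSW}, with two embeddings that give different Lyubeznik numbers. Spread it out, with both embeddings, over a finitely generated subring of $\mathbb C$. This subring embeds in $\ZZ_p$ for infinitely many $p$ \cite{Cas}. We obtain a projective $\ZZ_p$-scheme for which the Bass numbers of the modules $H^{N+2-j}_I(S)$ at the prime $(x)$ depend on the embedding. By Theorem \ref{A}, their Bass numbers at $(p,x)$ do not.
\end{Rem}

\section{Cones for which the two families of Lyubeznik numbers agree or differ}\label{SecTable}

We keep the notation of Section \ref{SecInd}. Since $H^e(X,\ZZ_p)/\Sigma^e$ is torsion-free, the image of $\Sigma^e$ in $H^e(X_K,\FF_p)$ has dimension $\nu_e$. Thus, if $Z_e$ denotes the cycles of $G$, then for $e\geq1$,
\begin{equation}\label{Dimensions}
\dim_KZ_e/B_e=\nu_e,\qquad \dim_KB_e/\partial G_{e+1}=b_e-\nu_e.
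\end{equation}

\begin{Teo}\label{Table}
Suppose that $X$ is connected and Cohen-Macaulay of dimension $d-1\geq2$, and is either flat over $V$ or a $K$-scheme. Then the $\tl_{i,j}(R)$ are given by the formulas of Theorem \ref{B}.
\end{Teo}

\begin{proof}
The scheme $X_K$ is Cohen-Macaulay of pure dimension $s$, where $s=d-2$ in the flat case and $s=d-1$ otherwise. So $\cE^{X_K}$ and $\cG$ vanish in degrees above $s$, and have homology only in degree $s$. Let $\cZ_e$ denote the cycles of $\cG$. Then $\cB_e=\cZ_e$ for $e\neq s$. If $X$ is a $K$-scheme, then $\cB_s=0$, since $X$ has no points of dimension $s+1$.

If $X$ is flat, we claim that $\cB_s=\cZ_s$ (cf.\ \cite[Lemma 1]{Ma26b}). The complex $\cE^X$ has homology only in degree $s+1$. Hence the sheaf $\omega_{X_K}$ of cycles in $\cE_s^{X_K}$ consists of boundaries of $\cE^X$, and lies in $\cA_s$. The descending chain $\kappa^r(\omega_{X_K})$ stabilizes, as it does for every coherent Cartier module \cite[Proposition 2.14]{BB11}. So $\omega_{X_K}$ surjects onto $\varinjlim(\omega_{X_K},\kappa)=\cZ_s$, and the claim follows.

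In both cases, $\cQ_e$ is acyclic for $e\leq d-2$. Theorem \ref{Formula} then gives $\tl_{i,j}(R)=\dim_KH^i(Q_{j-1})$ for $j<d$. We have
\[
H^0(Q_{j-1})=Z_{j-1}/B_{j-1},\qquad H^1(Q_{j-1})=B_{j-2}/\partial G_{j-1}.
\]
Since $X$ is connected, $H_e(G)=0$ for $e\leq0$. The columns $j<d$ now follow from \eqref{Dimensions}.

For $j=d$, we have $\cB_{d-1}=0$, and so $B_{d-1}=0$. The inclusion of $\cQ_{d-1}=[\cG_{d-1}\to\cZ_{d-2}]$ in the flasque complex $\cG_{d-1}\to\cG_{d-2}\to\cdots$ is a quasi-isomorphism. The cone in Theorem \ref{Formula} is therefore quasi-isomorphic to
\[
G_{d-2}/B_{d-2}\to G_{d-3}\to\cdots\to G_0,
\]
which starts in degree one. Its cohomology has dimension $\nu_{d-2}$ in degree one, and $b_{d-i}$ in degree $i-1$ for $3\leq i\leq d$. The columns $j>d$ vanish because $\dim R=d$.
\end{proof}

\begin{Cor}\label{Agree}
In Theorem \ref{Table}, suppose that $p\in I$. Let $\tau_e=\dim_{\FF_p}H^e(X,\ZZ_p)[p]$. Then, for $2\leq j<d$,
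\[
\lambda_{0,j}-\tl_{0,j}=\tau_j,\qquad \tl_{1,j}-\lambda_{1,j}=\tau_{j-1},\qquad \lambda_{2,d}-\tl_{2,d}=\tau_{d-1},
\]
and all other entries of the two tables of $R$ agree. The tables are equal if and only if $H^*(X,\ZZ_p)$ is torsion-free.
\end{Cor}

\begin{proof}
In the preceding proof, $\cB_e=\partial\cG_{e+1}$ for all $e$. By Remark \ref{Standard}, the $\lambda_{i,j}(R)$ are thus given by the formulas of Theorem \ref{B} with $b_e$ in place of $\nu_e$, in agreement with \cite{BB05}. Since $X_L$ is empty, $\Sigma^e=H^e(X,\ZZ_p)$. The universal coefficient sequence gives $b_e-\nu_e=\tau_{e+1}$, and the formulas follow. Finally, $\tau_0=\tau_1=0$, and $\tau_e\leq b_e=0$ for $e\geq d$.
\end{proof}

\begin{Teo}\label{Differ}
For every prime $p$ and every $r\geq1$, there is a four-dimensional normal local domain $R$ of characteristic $p$, with an isolated singularity, such that
\[
(\lambda_{i,j}(R))=\begin{pmatrix}0&0&r&\binom{r+1}2&0\\0&0&0&0&0\\0&0&0&0&\binom{r+1}2\\0&0&0&0&r\\0&0&0&0&1\end{pmatrix},\qquad
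(\tl_{i,j}(R))=\begin{pmatrix}0&0&0&r&0\\0&0&0&r&0\\0&0&0&0&r\\0&0&0&0&r\\0&0&0&0&1\end{pmatrix}.
\]
\end{Teo}

\begin{proof}
By Serre's construction \cite[\S20]{Ser}, the group $\Delta=(\ZZ/p)^r$ acts freely on a smooth complete intersection threefold $Y$ over $K$. Let $X=Y/\Delta$, with a projectively normal embedding. For $e=1,2$, we have $H^e(Y,\cO_Y)=0$, and so $H^e(Y,\ZZ/p^a)=0$ for all $a$. The Hochschild-Serre spectral sequence gives $H^e(X,\ZZ/p^a)=H^e(\Delta,\ZZ/p^a)$ for $e\leq2$. Therefore $b_1=r$, $b_2=\binom{r+1}2$, $\nu_1=0$, and $\nu_2=r$. Now apply Theorem \ref{Table} and Corollary \ref{Agree}.
\end{proof}

\begin{Rem}
Let $X$ be the projective Stanley-Reisner scheme of a triangulated closed connected surface, with $p=2$. Projective spaces over $K$ are acyclic for $\ZZ/p^a$-coefficients. By the Mayer-Vietoris spectral sequence of its components, $X$ has the same $\ZZ_p$-cohomology as the surface. For the real projective plane, Corollary \ref{Agree} recovers the example in \cite[Section 6]{NW}. The torus and the Klein bottle give the same $\lambda_{i,j}$, but $\tl_{0,2}$ is $2$ for the first and $1$ for the second. So the $\tl_{i,j}$ can distinguish rings that the $\lambda_{i,j}$ cannot, which answers the last part of \cite[Question 7.3]{NW}.
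\end{Rem}

\section{Arbitrary local rings}\label{SecLocal}

In this section, $S$ is any $n$-dimensional unramified regular local ring of mixed characteristic $p$, with residue field $K$. Let $R=S/I$ and $\oS=S/pS$, and set
\[
M_j=H^{n-j}_I(S),\qquad \oM_j=H^{n-1-j}_I(\oS).
\]
There are exact sequences
\begin{equation}\label{Sequence}
0\to M_{j+1}/pM_{j+1}\to\oM_j\to M_j[p]\to0.
\end{equation}
The complex $R\Hom_S(\oS,M_j)$ has cohomology $M_j[p]$ in degree zero and $M_j/pM_j$ in degree one. This gives an exact sequence
\begin{equation}\label{Long}
\cdots\to\Ext^i_{\oS}(K,M_j[p])\to\Ext^i_S(K,M_j)\to\Ext^{i-1}_{\oS}(K,M_j/pM_j)\to\cdots.
\end{equation}
If $S$ is complete, then $\oS$ is a power series ring over $K$, and the terms of \eqref{Sequence} are modules over its ring of $K$-linear differential operators. The injective dimension of such a module is at most the dimension of its support \cite{Lyu00}.

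\begin{Prop}\label{Triangular}
For every $j\geq0$, we have $\InjDim_SM_j\leq j$.
\end{Prop}

\begin{proof}
We first show that $\Ext^i_S(K,M_j)=0$ for $i>j$. We may assume that $S$ is complete. By Grothendieck's vanishing theorem, the support of $\oM_j$ has dimension at most $j$. By \eqref{Sequence}, the supports of $M_j[p]$ and $M_j/pM_j$ have dimensions at most $j$ and $j-1$, respectively. The vanishing now follows from \eqref{Long}.

At a prime $\fq$ containing $p$, the ring $S_\fq$ is again unramified. The same argument shows that the Bass numbers of $M_j$ at $\fq$ vanish for $i>j-\dim S/\fq$. At a prime not containing $p$, this bound holds by \cite{Lyu93}, since $S_\fq$ contains $\QQ$.
\end{proof}

\begin{Prop}\label{Criterion}
Suppose that $p\in I$. Then $\tl_{i,j}(R_\fq)=\lambda_{i,j}(R_\fq)$ for all $i$, $j$, and all primes $\fq$ of $R$ if and only if $pM_j=M_j$ for all $j$.
\end{Prop}

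\begin{proof}
If $pM_j=M_j$ for all $j$, the same holds after localization, and the tables agree by \eqref{Sequence} and \eqref{Long}. This direction is essentially \cite[Lemma 5.1]{NW}.

Otherwise, localize and complete at a prime that is minimal in the union of the supports of the $M_j/pM_j$. Each $M_j/pM_j$ is now supported at the maximal ideal, so it is injective over $\oS$. Its socle has finite dimension $q_j$, since it embeds in $\oM_{j-1}$, and some $q_j$ is positive. Taking Euler characteristics of Bass numbers in \eqref{Sequence} and \eqref{Long}, we obtain
\[
\sum_i(-1)^i\big(\lambda_{i,j}-\tl_{i,j}\big)=q_{j+1}+q_j.
\]
So the two tables differ at this prime.
\end{proof}

\section{Further Questions}

\begin{Question}
Does Theorem \ref{A} remain true when $V$ is replaced by an arbitrary complete local ring with residue characteristic $p$? For instance, do the $\tl_{i,j}$ of a Rees algebra, at its homogeneous maximal ideal, depend only on the blowup?
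\end{Question}

\begin{Question}
In \cite{Zha21}, Zhang considers the socle dimensions of the modules $H^i_mH^{n-j}_I(S)$, which can differ from the $\tl_{i,j}$. For cones, are they also independent of the embedding?
\end{Question}

\begin{Question}
Is there a version of Proposition \ref{Hodge} for local cohomology that describes the $\tl_{i,j}$ of every complete local ring in terms of $p$-adic \'etale cohomology?
\end{Question}

\end{document}
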